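\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}[section]
\newtheorem{te}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[pr]{Example}
\newtheorem{que}[pr]{Question}
\theoremstyle{remark}
\newtheorem{re}[pr]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\ell\ell}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[The length of the coradical filtration]{The length of the coradical
filtration for co-Frobenius Hopf algebras and tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a co-Frobenius Hopf algebra $H$ satisfies $H=H_{e-1}$, where $e$
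is the dimension of the injective envelope $E(k)$ of the trivial comodule. The
bound is optimal and needs no hypothesis on the coradical. For a Frobenius
tensor category, the Loewy length is at most the growth rate of $E(\one)$.
Without a growth condition the finiteness theorem is false: over every
algebraically closed field there is a symmetric Frobenius tensor category with
infinite coradical filtration. We also show that an integral need not vanish on
the proper terms of the coradical filtration, even in characteristic zero. This
answers a question of Andruskiewitsch and Natale.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A Hopf algebra $H$ over a field $k$ is {\it co-Frobenius} if it carries a
non-zero integral, or equivalently if the injective envelope $E(k)$ of the
trivial comodule is finite dimensional. Finite dimensional Hopf algebras and
cosemisimple Hopf algebras are the basic examples. The distance from $H$ to the
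cosemisimple case is measured by the coradical filtration
$H_0\subseteq H_1\subseteq\dots$, that is, by the Loewy length $\LL(H)$: we have
$H=H_{n-1}$ if and only if $\LL(H)\le n$. This paper is about the extent to
which $E(k)$ controls $\LL(H)$.

\medbreak
When $H_0$ is a Hopf subalgebra, the answer is given by the main theorem of
Andruskiewitsch and D\u asc\u alescu \cite[Theorem 1.4]{AD}, part of which goes
back to Radford \cite{rad}. In that case $H$ is co-Frobenius if and only if its
diagram $R$ is finite dimensional, if and only if its coradical filtration is
finite. Their proof gives
\begin{equation}\label{chev}
\LL(H)=\LL(E(k))\le \dim R=\dim E(k).
\end{equation}
They conjectured that every co-Frobenius Hopf algebra has finite coradical
filtration.

The statements about $\gr H$ and $R$ were extended by Andruskiewitsch and Cuadra
\cite{AC}, with the standard filtration in place of the coradical one. The
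conjecture was then proved by Andruskiewitsch, Cuadra and Etingof
\cite[Theorem 1.2]{ACE}. They bound the composition length of the indecomposable
injective comodules, and obtain
$$\LL(H)\le d\,\dim E(k),$$
where $d$ is the largest dimension of a composition factor of $E(k)$. This can be
quadratic in $\dim E(k)$, and it is the best general bound known to us. Our first
result removes the factor $d$.

\begin{te}\label{A}
Let $H$ be a Hopf algebra over any field and let $e=\dim E(k)$. The following
assertions are equivalent.
\begin{enumerate}
\item $H$ is co-Frobenius.
\item The coradical filtration of $H$ is finite.
\item $e$ is finite and $H=H_{e-1}$.
\end{enumerate}
\end{te}

The new part is (3). The bound is attained for every $e$, and also by Hopf
algebras whose coradical is not a subalgebra; see Example \ref{sharp}.

\medbreak
The conjecture makes sense for any tensor category $\C$. Following \cite{ACE},
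$\C$ is {\it Frobenius} if it has enough injectives, and its coradical filtration
is finite if $\LL(\C)=\sup_X\LL(X)$ is finite. Write $\ell(X)$ for the length of
$X$, and set
$$\rho(X)=\limsup_n \ell(X^{\otimes n})^{1/n}\in[0,\infty].$$
One says that $\C$ has {\it subexponential growth} if all $\rho(X)$ are finite.
Under this hypothesis, \cite[Theorem 2.5]{ACE} bounds $\LL(\C)$, for $\C$
Frobenius, by the sum of the numbers $\rho(U\otimes E(\one)\otimes U^*)$ over the
composition factors $U$ of $E(\one)$. We show that the single summand $U=\one$ is
enough.

\begin{te}\label{B}
Let $\C$ be a tensor category.
\begin{enumerate}
\item If $\C$ is Frobenius, then $\LL(\C)\le\rho(E(\one))$.
\item If $\LL(\C)$ is finite, then $\C$ is Frobenius.
\end{enumerate}
\end{te}

Part (2) is the categorical form of \cite[Corollary 1.3]{AD}, included for
completeness. It remains to decide whether the growth hypothesis in \cite{ACE}
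can be dropped. It cannot.

\begin{te}\label{C}
Over every algebraically closed field there exists a symmetric Frobenius tensor
category whose coradical filtration is infinite.
\end{te}

In characteristic zero the example consists of the modules over a Hopf algebra in
one of the linearized categories of Snowden \cite{Sn}. In positive characteristic
it is the circular Delannoy category of Harman and Snowden \cite{HS}, whose
structure in characteristic zero was determined in \cite{HSS2}.

\medbreak
Finally, we consider the equality in \eqref{chev}. Andruskiewitsch and Natale
asked whether a left integral on $H$ vanishes on $H_m$ whenever $H_m\ne H$
\cite[Question 3.2]{AD}. A positive answer would extend that equality to all
co-Frobenius Hopf algebras. In positive characteristic, finite groups supply
counterexamples, see Remark \ref{groups}. The answer is negative in
characteristic zero as well.

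\begin{te}\label{D}
Let $k$ be algebraically closed, of characteristic different from $2$ and $3$.
There is a finite dimensional Hopf algebra $H$ with $\LL(E(k))\le 9$ and
$\LL(H)\ge 11$. No non-zero integral on $H$ vanishes on $H_8$, although
$H_8\neq H$.
\end{te}

Theorems \ref{A} and \ref{B} are proved in Section \ref{bounds}, by means of a
property of injective objects established in Section \ref{loewy}. Theorem \ref{C}
is proved in Section \ref{infinite} and Theorem \ref{D} in Section \ref{lifting}.

\medbreak
A tensor category is a locally finite, $k$-linear, abelian, rigid monoidal
category with bilinear tensor product and $\End(\one)=k$. In this context $k$ is
always algebraically closed. We write $[X:S]$ for the multiplicity of a simple
object $S$ in $X$. Inequalities between classes $[X]$ in a Grothendieck group
refer to all these multiplicities.

The following facts hold both for the finite dimensional comodules over a
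co-Frobenius Hopf algebra and in a Frobenius tensor category
\cite{ACE,EO,SS}. There are enough injectives, and injective and projective
objects coincide. The tensor product of an injective with any object is
injective; hence $E(S)$ embeds in $S\otimes E(\one)$.

\section{The Loewy series of an injective object}\label{loewy}

In this section we work in an abelian category with enough injectives, in which
all objects have finite length and all injectives are projective. An
indecomposable injective $E$ then has a simple socle and a unique maximal
subobject $\rad E$. A non-isomorphism $E\to E'$ between indecomposable injectives
is neither a monomorphism nor an epimorphism, since otherwise it would split.
Therefore it kills $\soc E$ and has image in $\rad E'$.

By an {\it $n$-chain} we mean a sequence
$$E_1\xrightarrow{f_1}E_2\xrightarrow{f_2}\cdots\xrightarrow{f_{n-1}}E_n$$
of non-isomorphisms between indecomposable injectives, with non-zero composite.

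\begin{lm}\label{chain}
\begin{enumerate}
\item An indecomposable injective $E$ with $\LL(E)\ge n$ is the first term of an
$n$-chain.
\item For any $n$-chain, $[E_1]\ge[\soc E_1]+\dots+[\soc E_n]$.
\item For any $n$-chain with $n\geq2$, there is $f_n:E_n\to E_{n+1}$ such that
$E_2\to\dots\to E_{n+1}$ is an $n$-chain.
\end{enumerate}
\end{lm}

{\bf Proof.} (1) We show by induction on $n$ that if $X\subseteq E$ and
$\LL(X)\ge n$, then some $n$-chain starting at $E$ has composite non-zero on $X$.
This is clear for $n=1$. Let $n>1$, and embed $E/\soc E$ in a direct sum of
indecomposable injectives. Since $X/\soc E$ has Loewy length at least $n-1$, so
does its image $X'$ in one of the summands, say $E_2$. The map $E\to E_2$ is not
an isomorphism, and the induction hypothesis applies to $X'\subseteq E_2$.

(2) Let $X_i$ be the image of $E_1$ in $E_i$. It is non-zero, so it contains
$\soc E_i$. As $f_i$ kills $\soc E_i$, the object $X_{i+1}$ is a quotient of
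$X_i/\soc E_i$. The claim follows.

(3) Let $g:E_2\to E_n$ be the composite, which is the identity if $n=2$. Since
$gf_1\ne0$ and $f_1$ has image in $\rad E_2$, we have $g(\rad E_2)\ne0$. So the
image of $g$ is not semisimple, and is not contained in $\soc E_n$. Hence there
is a map $f_n$ from $E_n$ to an indecomposable injective that factors through
$E_n/\soc E_n$ and satisfies $f_ng\ne0$. \qed

\medbreak
Part (3) is a familiar property of self-injective algebras. We use it to move
along a chain without shortening it.

\begin{pr}\label{seq}
Let $S$ be simple and let $L=\LL(E(S))$. There is an infinite sequence of simple
objects $S=S_0,S_1,S_2,\dots$ such that
$$[E(S_i)]\ge[S_i]+[S_{i+1}]+\dots+[S_{i+L-1}]\qquad\text{for all } i\ge0.$$
\end{pr}

{\bf Proof.} If $L=1$, take a constant sequence. Otherwise, parts (1) and (3) of
Lemma \ref{chain} give an infinite sequence $E(S_0)\to E(S_1)\to\cdots$ in which
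any $L$ consecutive terms form an $L$-chain. Now apply part (2). \qed

\section{Bounds for the coradical filtration}\label{bounds}

{\bf Proof of Theorem \ref{A}.} $(3)\Rightarrow(2)$ is clear, and
$(2)\Rightarrow(1)$ is \cite[Corollary 1.3]{AD}.

$(1)\Rightarrow(3)$. Let $S$ be a simple comodule and $L=\LL(E(S))$. Take a
sequence $(S_i)$ as in Proposition \ref{seq}, and choose $i$ such that $\dim S_i$
is minimal. Then
$$L\dim S_i\le\sum_{a=0}^{L-1}\dim S_{i+a}\le\dim E(S_i)
\le\dim \bigl(S_i\otimes E(k)\bigr)=e\dim S_i.$$
Thus $L\le e$. Since $H$ is a direct sum of comodules $E(S)$, we get
$\LL(H)\le e$. \qed

\begin{ex}\label{sharp}
(a) If $k$ contains a primitive $e$-th root of unity, the Taft algebra of
dimension $e^2$ has $\dim E(k)=\LL(H)=e$.

(b) Let $k$ have characteristic $p\ge5$. Let $K$ be the subgroup of the symmetric
group $\mathfrak S_p$ generated by a $p$-cycle. Put $N=(\Z/2)^{\mathfrak S_p/K}$,
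and let $H$ be the algebra of functions on $G=N\rtimes\mathfrak S_p$.

The permutation module $k^p$ is induced from the $p'$-subgroup
$N\rtimes\mathfrak S_{p-1}$, so it is injective. Having dimension $p$, it is
indecomposable and equals $E(k)$. Its composition factors have dimensions
$1,p-2,1$. The character of $N$ given by the coordinate at the coset $K$ has
stabilizer $K$ in $\mathfrak S_p$. By Clifford theory, $kG$ has a block Morita
equivalent to $kK\simeq k[t]/(t^p)$. Hence
$$\LL(H)=p=\dim E(k),\qquad\text{while}\qquad \ell(E(k))=3.$$
In particular, no function of $\ell(E(k))$ bounds $\LL(H)$ over all fields.
\end{ex}

In a tensor category we have no dimension to minimize, and we count
multiplicities in high tensor powers instead. The two adjunction estimates below
are taken from the proofs of \cite[Lemma 2.6 and Proposition 2.7]{ACE}.

\medbreak
{\bf Proof of Theorem \ref{B}.} (1) Write $E=E(\one)$. Let $S$ be simple and
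$L=\LL(E(S))$, and take $(S_i)$ as in Proposition \ref{seq}. Then
$[S_i\otimes E]\ge\sum_{a=0}^{L-1}[S_{i+a}]$ for all $i$. Fix $n\ge 1$ and put
$X=E^{\otimes n}$. By iteration,
$$[S\otimes X]\ge\sum_{j=0}^{n(L-1)}c_j[S_j],\qquad\text{with }\sum_jc_j=L^n.$$
So there is a simple object $T$ with $m:=[S\otimes X:T]\ge L^n/(nL)$. Also,
$$m=\dim\Hom(S\otimes X,E(T))=\dim\Hom(S,E(T)\otimes X^*)
\le[T\otimes E\otimes X^*:S].$$
Put $Z=X\otimes E\otimes X^*$. It follows that
$$m^2\le[S\otimes Z:S]=\dim\Hom(Z,{}^*S\otimes E(S))\le c\,\ell(Z),$$
where $c=\ell({}^*S\otimes E(S))$ does not depend on $n$.

The object $E^*$ is an indecomposable injective whose socle is an invertible
object $g$; see \cite[\S2.8]{EO} and, for infinitely many simple objects,
\cite[end of \S2]{ACE}. Thus $E^*\simeq E\otimes g\simeq g\otimes E$, all three
being injective envelopes of $g$. Hence
$Z\simeq E^{\otimes(2n+1)}\otimes g^{\otimes n}$, and
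$$L^{2n}\le c\,n^2L^2\,\ell\bigl(E^{\otimes(2n+1)}\bigr).$$
Letting $n\to\infty$ gives $L\le\rho(E)$. Every object embeds in a direct sum of
objects $E(S)$, so (1) follows.

\medbreak
(2) Let $E$ be the injective envelope of $\one$ in the ind-completion of $\C$. It
has finite Loewy length, so it has a simple quotient $S$. By adjunction, the
injective ind-object $I=E\otimes{}^*S$ admits a non-zero map $f:I\to\one$. Fix a
subobject $Y\subseteq I$ of finite length with $f|_Y\ne0$.

Let $X\subseteq E$ be non-zero of finite length, so that $\soc X=\one$. The
monomorphism $I\to I\otimes X$ splits, so $f$ extends to $I\otimes X$.
Equivalently, $f$ lifts along $X^*\to\one$. The kernel of $X^*\to\one$ is the
unique maximal subobject of $X^*$, so the lift maps $Y$ onto $X^*$. Thus
$\ell(X)\le\ell(Y)$ for all such $X$, and $E$ belongs to $\C$. Finally, any
$W\in\C$ embeds in the injective object $W\otimes E$. \qed

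\section{Frobenius tensor categories with infinite coradical filtration}
\label{infinite}

We detect large Loewy lengths through endomorphism algebras.

\begin{lm}\label{end}
Let $P$ be a projective object of a tensor category. If $(\rad\End P)^n\ne0$, then
$\LL(P)>n$.
\end{lm}

{\bf Proof.} The algebra $\End P$ maps onto the semisimple algebra
$\End(P/\rad P)$. So each element of $\rad\End P$ sends $P$ into $\rad P$, and
therefore sends $\rad^iP$ into $\rad^{i+1}P$. \qed

\medbreak
Assume first that $k$ has characteristic zero. Let $\mathcal V$ be the rigid
symmetric monoidal category of finite dimensional $\Z$-graded $\F_2$-vector
spaces, with degree-preserving maps. We linearize it as in \cite{Sn}.

For each $U\in\mathcal V$ take an object $[U]$. Let $\Hom([U],[W])$ be the
$k$-vector space with basis the symbols $[f]$, where $f:U\to W$ is non-zero, and
put $[0]=0$. Define
$$[f][f']=[ff'],\qquad [U]\otimes[W]=[U\otimes W],\qquad
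[f]\otimes[f']=[f\otimes f'].$$
Let $\mathcal D$ be obtained from this category by adjoining finite direct sums
and then direct summands. The functor $U\mapsto[U]$ is symmetric monoidal,
although it is not additive. So $\mathcal D$ is rigid and symmetric, and
$\End(\one)=k$.

The category $\mathcal D$ is semisimple. This is a case of Snowden's result
\cite{Sn}; we recall the argument. Let $n_i$ be the dimensions of the homogeneous
components of $U$. Then $\End[U]$ is a quotient of the tensor product of the
algebras $k[M_{n_i}(\F_2)]$ of the multiplicative matrix monoids. In
characteristic zero these algebras are semisimple \cite{Ko}. Since $[U_j]$ is a
retract of $[U_1\oplus\dots\oplus U_r]$, every object of $\mathcal D$ is a summand
of some $[U]^{\oplus r}$. So all endomorphism algebras in $\mathcal D$ are finite
dimensional and semisimple. By \cite[Lemma 2]{Ja}, $\mathcal D$ is a semisimple
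abelian category.

\medbreak
{\bf Proof of Theorem \ref{C} in characteristic zero.} Let $\Lambda=\F_2[\Z/2]$,
placed in degree $0$. The axioms of a cocommutative Hopf algebra are identities
between composites of tensor products of morphisms, so they are preserved by any
symmetric monoidal functor. Hence $[\Lambda]$ is a cocommutative Hopf algebra in
$\mathcal D$, and the category $\C$ of left $[\Lambda]$-modules in $\mathcal D$ is
a symmetric tensor category. As $\mathcal D$ is semisimple, the free modules
$[\Lambda]\otimes X$ are projective. So $\C$ has enough projectives and, by
duality, it is Frobenius.

Let $U_n$ have dimension one in degrees $1,\dots,n$ and be zero in the other
degrees. Put $P_n=[\Lambda]\otimes[U_n]$. The space
$$\End_\C P_n\simeq\Hom_{\mathcal D}([U_n],[\Lambda\otimes U_n])$$
has a basis indexed by the non-zero tuples $(a_1,\dots,a_n)\in\Lambda^n$. The
corresponding endomorphism $[a_1,\dots,a_n]$ is the linearization of the map that
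multiplies the degree $i$ part of $\Lambda\otimes U_n$ by $a_i$. These
endomorphisms compose by coordinatewise multiplication, so $\End_\C P_n$ is
commutative.

Let $t\in\Lambda$ be the sum of the two group elements, so that $t\ne0$ and
$t^2=0$. Put
$$y_i=[1,\dots,1,t,1,\dots,1]-[1,\dots,1,0,1,\dots,1],$$
with $t$ and $0$ in position $i$. Then $y_i^2=0$, so $y_i$ lies in the radical. The
product $y_1\cdots y_n$ is non-zero, because the basis element $[t,\dots,t]$
occurs in it with coefficient $1$. By Lemma \ref{end}, $\LL(P_n)>n$ for every $n$.
\qed

\medbreak
Assume now that $k$ has characteristic $p>0$. Let $G$ be the group of
orientation-preserving homeomorphisms of the circle $\mathbb S$, and let
$G_\infty$ be the stabilizer of a point. Harman and Snowden attach representation
categories to these groups, using integration with respect to the compactly
supported Euler characteristic. Thus a point has volume $1$, an open arc has
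volume $-1$, and a half-open arc has volume $0$. We need the following results,
which hold over any field; see \cite[\S\S2--3]{HSS2} for a summary.

\begin{itemize}
\item The finite length representations of $G$ form a symmetric tensor category
$\C$, and those of $G_\infty$ form a semisimple one
\cite[Theorem 13.2 and \S17]{HS}.
\item Let $X$ be a $G$-stable subset of a power of $\mathbb S$. The space
$\mathcal F(X)$ of functions $X\to k$ that are invariant under the pointwise
stabilizer of some finite subset of $\mathbb S$ is an object of $\C$. The
assignment $X\mapsto\mathcal F(X)$ takes disjoint unions to direct sums and
products to tensor products. The endomorphisms of $\mathcal F(X)$ are the operators
$$(K\varphi)(x)=\int_XK(x,y)\varphi(y)\,dy$$
with $G$-invariant kernel $K:X\times X\to k$
\cite[Proposition 11.12 and Theorem 12.9]{HS}.
\item Induction from $G_\infty$ to $G$ is left adjoint to restriction
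\cite[Proposition 2.13]{HSS1}, and it takes $\one$ to $\mathcal F(\mathbb S)$.
\end{itemize}

The test functions in the next proof, and their cyclic symmetry, come from
\cite{HSS2}. In characteristic zero this symmetry acts semisimply.

\medbreak
{\bf Proof of Theorem \ref{C} in characteristic $p$.} By the facts above,
$\mathcal F(\mathbb S)$ is a non-zero projective object, so $\C$ is Frobenius. Let
$n$ be a power of $p$, and let $X\subseteq\mathbb S^n$ be the set of cyclically
ordered $n$-tuples of distinct points. Then $P=\mathcal F(X)$ is a summand of
$\mathcal F(\mathbb S)^{\otimes n}$, so it is projective.

Choose half-open arcs $I_i=(a_i,b_i]$, $i\in\Z/n$, in cyclic order and with
disjoint closures. Let $\varphi_j$ be the characteristic function of
$$B_j=I_{j+1}\times\dots\times I_{j+n}\subseteq X.$$
The $\varphi_j$ span an $n$-dimensional space $W$. We claim that $W$ is stable
under every $K\in\End P$.

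Fix $x\in X$. Cut each arc $I_i$ into pieces: the coordinates of $x$ that lie in
it, and the connected components of the rest. As $y\in B_j$ moves in a product of
pieces, the $G$-orbit of $(x,y)$ does not change, so $K(x,y)$ is constant. If some
$I_i$ contains no coordinate of $x$, then its only piece has volume $0$, and
$(K\varphi_j)(x)=0$.

Otherwise each $I_i$ contains exactly one coordinate $z_i$ of $x$, and $x\in B_l$
for some $l$. The pieces of $I_i$ are $(a_i,z_i)$, $\{z_i\}$ and the possibly empty
$(z_i,b_i]$, of volumes $-1$, $1$ and $0$. So only products of pieces of the first
two kinds contribute. On such a product, the orbit of $(x,y)$ depends only on $j$,
$l$ and the kinds of the pieces. Hence $K\varphi_j$ is constant on $B_l$. This
proves the claim.

Some element of $G$ maps $I_i$ onto $I_{i+1}$ for all $i$. It commutes with every
$K$ and permutes the $\varphi_j$ cyclically. So the image of $\End P$ in
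$\End_kW$ lies in the centralizer of the cyclic shift, which is $k[\Z/n]$. The
shift itself lies in this image, since cyclic permutation of the coordinates is a
$G$-automorphism of $X$. Therefore $\End P$ maps onto
$k[\Z/n]\simeq k[t]/(t^n)$, and $(\rad\End P)^{n-1}\ne0$. By Lemma \ref{end},
$\LL(P)\ge n$, and $n$ is arbitrarily large. \qed

\section{An example from the lifting method}\label{lifting}

In this section $k$ is algebraically closed and $6\ne0$ in $k$. The Hopf algebra of
Theorem \ref{D} will be the dual of a cocycle deformation $A$ of a graded pointed
Hopf algebra $B$.

Fix a primitive cube root of unity $\omega$, and scalars $\iota,\kappa$ with
$\iota^2=-1$ and $\kappa^2=-2$. Let
$$\Gamma=\langle g_1\rangle\times\langle g_2\rangle\times\langle h\rangle
\simeq\Z/12\times\Z/12\times\Z/2,$$
and define characters $\chi,\eta_1,\eta_2$ of $\Gamma$ by
$$\chi(g_j)=-1,\quad\chi(h)=1,\quad\eta_i(g_j)=\omega^{\delta_{ij}},\quad
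\eta_i(h)=-1.$$
Let $B$ be generated by $k\Gamma$ and $x_1,x_2,v_1,v_2$, with the following
relations, where $\gamma\in\Gamma$ and $i\ne j$:
\begin{gather*}
\gamma x_i=\chi(\gamma)x_i\gamma,\qquad\gamma v_i=\eta_i(\gamma)v_i\gamma,\qquad
x_i^2=v_i^2=0,\qquad(x_iv_i)^3=(v_ix_i)^3,\\
x_ix_j=-x_jx_i,\qquad v_iv_j=-v_jv_i,\qquad x_iv_j=v_jx_i.
\end{gather*}
It is a Hopf algebra, with $\Gamma$ group-like and
$$\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad
\Delta(v_i)=v_i\otimes1+h\otimes v_i.$$
In fact $B$ is the bosonization of a product of two Nichols algebras of super type
$A_2$, {\it cf.} \cite{AA}. Only the relation of degree six needs comment. It reads
$y_i^3=0$, where $y_i=x_iv_i-\omega v_ix_i$, and
$$\Delta(y_i)=y_i\otimes1+(1-\omega)x_ih\otimes v_i+g_ih\otimes y_i.$$
Modulo the other relations these three summands $\omega$-commute and the middle one
has square zero, so $y_i^3$ is skew-primitive.

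A basis of $B$ consists of the elements $w_2w_1\gamma$, where $w_i$ is an
alternating word in $x_i,v_i$ of length at most $5$, or $(v_ix_i)^3$. As an algebra
and as a coalgebra, $B$ is graded by the total degree in $x_1,x_2$, which we call
the {\it $x$-degree}, and by the degrees $(s,t)$ in $v_1,v_2$. Write $B_{s,t}$,
$0\le s,t\le3$, for the components of the latter grading. Put
$w_{s,t}=(v_2x_2v_2x_2v_2)^{t/3}(v_1x_1v_1x_1v_1)^{s/3}$ for $s,t\in\{0,3\}$. The
basis shows that
\begin{equation}\label{cyclic}
B_{s,t}=w_{s,t}B_{0,0}\qquad\text{for }s,t\in\{0,3\}.
\end{equation}

\medbreak
We deform $B$ by an exponential cocycle of the kind used in \cite{AEG}. Extend
$\chi$ to a character of $B$ that kills the $x_i$ and the $v_i$. Define
$\partial_i\in B^*$ by $\partial_i(x_j\gamma)=\delta_{ij}$ and by zero on the other
basis elements. In the Hopf algebra $B^*$ we have
$$\chi^2=1,\quad\chi\partial_i=-\partial_i\chi,\quad
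\partial_i\partial_j=-\partial_j\partial_i,\quad
\Delta(\partial_i)=\partial_i\otimes1+\chi\otimes\partial_i$$
for all $i,j$. Put $\lambda_{11}=\lambda_{22}=1$,
$\lambda_{12}=\lambda_{21}=\kappa$, and
$$r=\sum_{i,j}\lambda_{ij}\,\partial_i\chi\otimes\partial_j,\qquad
\sigma=\exp r=1+r+\tfrac12r^2.$$
The elements $\alpha_i=\partial_i\otimes1\otimes1$,
$\beta_i=\chi\otimes\partial_i\otimes1$ and
$\theta_i=\chi\otimes\chi\otimes\partial_i$ anticommute. Both
$(\sigma\otimes1)(\Delta\otimes\id)(\sigma)$ and
$(1\otimes\sigma)(\id\otimes\Delta)(\sigma)$ equal
$$\prod_{i,j}(1+\lambda_{ij}\alpha_i\beta_j)(1+\lambda_{ij}\alpha_i\theta_j)
(1+\lambda_{ij}\beta_i\theta_j).$$
So $\sigma$ is a $2$-cocycle on $B$. Let $A$ be the Hopf algebra with the coalgebra
of $B$ and the product \cite{Doi}
$$a\cdot b=\sum\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,
\sigma^{-1}(a_{(3)},b_{(3)}).$$
The forms $\sigma^{\pm1}-\varepsilon\otimes\varepsilon$ vanish on a pair of basis
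elements unless both lie in $B_{0,0}$ and have positive $x$-degree. This gives the
first two of the following properties; the third is a direct computation.
\begin{enumerate}
\item[(i)] $A=\bigoplus A_{s,t}$ is a graded algebra, where $A_{s,t}=B_{s,t}$.
\item[(ii)] If $a$ or $b$ has $x$-degree $0$, then $a\cdot b=ab$. For homogeneous
$a$ and $b$ in general, $a\cdot b$ is $ab$ plus terms of lower $x$-degree.
\item[(iii)] $x_i\cdot x_j+x_j\cdot x_i=2\lambda_{ij}(1-g_ig_j)$ for all $i,j$.
\end{enumerate}

From now on all products are taken in $A$. Write $A_0=A_{0,0}$ and $J=\rad A$. By
(i), $J$ contains $\rad A_0$ and every $A_{s,t}$ with $s+t>0$.

The elements $g_ig_j$ are central in $A_0$. For twelfth roots of unity $z_1,z_2$,
let $f(z_1,z_2)$ be the primitive idempotent of
$k\langle g_1^2,g_1g_2,g_2^2\rangle$ on which $g_ig_j$ acts by $z_iz_j$. Then
\begin{equation}\label{shift}
a\,f(z_1,z_2)=f(\omega^sz_1,\omega^tz_2)\,a\qquad\text{for }a\in A_{s,t}.
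\end{equation}
By (iii), in $A_0f(z_1,z_2)$ the $x_i$ satisfy the Clifford relations of the
symmetric matrix $M(z_1,z_2)=\bigl(\lambda_{ij}(1-z_iz_j)\bigr)$. Its determinant
is
$$D(z_1,z_2)=(1-z_1^2)(1-z_2^2)+2(1-z_1z_2)^2.$$
If $D(z_1,z_2)\ne0$, then $A_0f(z_1,z_2)$ is semisimple, being a quotient of the
skew group algebra of $\Gamma$ over a semisimple Clifford algebra. The parameters
were chosen so that the curve $D=0$ meets the grid $\{(\omega^s,\omega^t)\}$ only
at $(1,1)$, but meets its translate by $(\iota,\iota)$ in at least four points.

\begin{lm}\label{upper}
Let $e_\Gamma=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. Then $J^9Ae_\Gamma=0$.
\end{lm}

{\bf Proof.} For $\zeta\in\{\omega,\omega^2\}$ we have
$$D(1,\zeta)=D(\zeta,1)=2(1-\zeta)^2,\quad D(\zeta,\zeta)=3(1-\zeta^2)^2,\quad
D(\zeta,\zeta^2)=3.$$
So $A_0f(\omega^s,\omega^t)$ is semisimple unless $s,t\in\{0,3\}$.

Since $f(1,1)e_\Gamma=e_\Gamma$, the $x_i$ act on $Q_0=A_0e_\Gamma$ as generators
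of an exterior algebra. This gives a filtration
$Q_0\supset Q_1\supset Q_2\supset Q_3=0$ by $A_0$-submodules, whose factors are
direct sums of one-dimensional modules. Put
$$N_n=\sum_{s+t+j\ge n}A_{s,t}Q_j.$$
These are $A$-submodules, with $N_0=Ae_\Gamma$ and $N_9=0$. It suffices to show
that each $N_n/N_{n+1}$ is semisimple.

This quotient is killed by all $A_{s,t}$ with $s+t>0$. As an $A_0$-module it is a
sum of homomorphic images of modules $A_{s,t}\otimes_{A_0}L$, where $L$ is a
one-dimensional summand of some $Q_j/Q_{j+1}$. If $s$ or $t$ is not in $\{0,3\}$,
then by \eqref{shift} the module $A_{s,t}\otimes_{A_0}L$ is a module over the
semisimple algebra $A_0f(\omega^s,\omega^t)$. If $s,t\in\{0,3\}$, then
\eqref{cyclic}, (ii) and induction on the $x$-degree give
$A_{s,t}=w_{s,t}\cdot A_0$. So $A_{s,t}\otimes_{A_0}L$ has dimension at most one. In
both cases it is semisimple. \qed

\begin{lm}\label{lower}
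$J^{10}\ne0$.
\end{lm}

{\bf Proof.} Consider the product in $A$
$$u=v_2\cdot x_2\cdot v_2\cdot x_2\cdot v_2\cdot v_1\cdot x_1\cdot v_1\cdot x_1
\cdot v_1\cdot f(\iota,\iota).$$
By (ii), its component of $x$-degree $4$ is $w_{3,3}f(\iota,\iota)\ne0$. So
$u\ne0$. The six factors $v_i$ lie in $J$. We show that each of the four factors
$x_i$ can be replaced by an element of $J$ without changing $u$.

By \eqref{shift}, the part of $u$ to the right of such a factor is fixed by left
multiplication by an idempotent $f=f(z_1,z_2)$. Here
$(z_1,z_2)=(\iota\zeta,\iota)$ if $i=1$ and $(z_1,z_2)=(\iota,\iota\zeta)$ if $i=2$,
with $\zeta\in\{\omega,\omega^2\}$. Now
$$D(\iota\zeta,\iota)=D(\iota,\iota\zeta)=2(1+\zeta^2)+2(1+\zeta)^2
=4(1+\zeta+\zeta^2)=0.$$
Let $j\ne i$. The singular matrix $M(z_1,z_2)$ has $(j,j)$ entry $2\ne0$, so its
kernel contains a vector of the form $\xi=x_i+cx_j$. The element $\xi f$
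anticommutes with $x_1$ and $x_2$, has square zero, and commutes with $\Gamma$ up
to signs. Hence it generates an ideal of $A_0$ with square zero, and $\xi f\in J$.

By (ii), the relations $x_jv_i=v_ix_j$ and $v_i^2=0$ hold in $A$, so
$v_i\cdot x_j\cdot v_i=0$. Our factor $x_i$ stands between two factors $v_i$.
Therefore replacing it by $\xi f$ does not change $u$. Doing this for the four
factors in turn, from left to right, we get $u\in J^{10}$. \qed

\medbreak
{\bf Proof of Theorem \ref{D}.} Let $H=A^*$, so that $H_m=(J^{m+1})^\perp$. By
Lemma \ref{lower}, $H_9\ne H$, that is, $\LL(H)\ge11$. The projective module
$Ae_\Gamma$ maps onto the trivial module, so its dual is an injective module
containing $k$. By Lemma \ref{upper}, $\LL(E(k))\le9$.

A right integral $T\in A$ satisfies $T=Te_\Gamma$. If $T$ vanishes on $H_8$, then
$T\in J^9$, and $T=0$ by Lemma \ref{upper}. The antipode of $A$ preserves $J$ and
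exchanges left and right integrals, so the same holds for left integrals. \qed

\begin{re}\label{groups}
For characteristic $p\geq5$, Example \ref{sharp}(b) also has $\LL(E(k))<\LL(H)$. The
two characteristics excluded from Theorem \ref{D} are covered by well-known group
algebras: take $\mathrm{PSL}_2(7)$ for $p=2$ and $\mathrm{SL}_2(8)$ for $p=3$. In
both cases the projective cover of the trivial module has Loewy length $3$, and
another indecomposable projective has Loewy length $5$.
\end{re}

Over an algebraically closed field, $\LL-1$ is additive under tensor products of
finite dimensional algebras and their modules. So for the $n$-th tensor power of
the Hopf algebra in Theorem \ref{D}, the difference $\LL(H)-\LL(E(k))$ is at least
$2n$. However, both terms grow with $n$, and we have not settled the following.

\begin{que}
For co-Frobenius Hopf algebras in characteristic zero, is $\LL(H)$ bounded by a
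function of $\LL(E(k))$?
\end{que}

For Frobenius tensor categories the answer is negative, by Theorem \ref{C}.

\begin{thebibliography}{HSS2}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, {\it On finite dimensional
Nichols algebras of diagonal type}, Bull. Math. Sci. {\bf 7} (2017), 353--573.

\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra, {\it On the structure of
(co-Frobenius) Hopf algebras}, J. Noncommut. Geom. {\bf 7} (2013), 83--104.

\bibitem[ACE]{ACE} N. Andruskiewitsch, J. Cuadra and P. Etingof, {\it On two
finiteness conditions for Hopf algebras with nonzero integral}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) {\bf 14} (2015), 401--440.

\bibitem[AD]{AD} N. Andruskiewitsch and S. D\u asc\u alescu, {\it Co-Frobenius Hopf
algebras and the coradical filtration}, Math. Z. {\bf 243} (2003), 145--154.
Numbering as in the 2001 preprint, arXiv:math/0102028.

\bibitem[AEG]{AEG} N. Andruskiewitsch, P. Etingof and S. Gelaki, {\it Triangular
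Hopf algebras with the Chevalley property}, Michigan Math. J. {\bf 49} (2001),
277--298.

\bibitem[D]{Doi} Y. Doi, {\it Braided bialgebras and quadratic bialgebras}, Comm.
Algebra {\bf 21} (1993), 1731--1749.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, {\it Finite tensor categories}, Mosc.
Math. J. {\bf 4} (2004), 627--654.

\bibitem[HS]{HS} N. Harman and A. Snowden, {\it Oligomorphic groups and tensor
categories}, arXiv:2204.04526. Numbering as quoted in \cite{HSS1,HSS2}.

\bibitem[HSS1]{HSS1} N. Harman, A. Snowden and N. Snyder, {\it The Delannoy
category}, arXiv:2211.15392.

\bibitem[HSS2]{HSS2} N. Harman, A. Snowden and N. Snyder, {\it The circular
Delannoy category}, arXiv:2303.10814.

\bibitem[J]{Ja} U. Jannsen, {\it Motives, numerical equivalence, and
semi-simplicity}, Invent. Math. {\bf 107} (1992), 447--452.

\bibitem[K]{Ko} L. G. Kov\'acs, {\it Semigroup algebras of the full matrix
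semigroup over a finite field}, Proc. Amer. Math. Soc. {\bf 116} (1992), 911--919.

\bibitem[R]{rad} D. E. Radford, {\it Finiteness conditions for a Hopf algebra with
a nonzero integral}, J. Algebra {\bf 46} (1977), 189--195.

\bibitem[SS]{SS} T. Shibata and K. Shimizu, {\it Nakayama functors for coalgebras
and their applications to Frobenius tensor categories}, arXiv:2110.08739.

\bibitem[S]{Sn} A. Snowden, {\it Some fast-growing tensor categories},
arXiv:2305.18230.

\end{thebibliography}

\end{document}
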